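# The Erdős–Nešetřil conjecture holds for maximum degree four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every loopless multigraph of maximum degree at most four has a strong edge-coloring with 20 colors. This is best possible, improves the bound 21 of Huang, Santana and Yu, and settles the case $\Delta=4$ of the Erdős–Nešetřil conjecture. The main tool is a new sufficient condition, in terms of degrees and cliques, for an arbitrary graph to be $2k$-colorable. The proof uses no computer search.

## 1. Introduction

Two distinct edges of a finite loopless multigraph $G$ *see* each other if they share an end or are joined by an edge. A *strong edge-coloring* gives different colors to edges that see each other. The least number of colors needed is the *strong chromatic index* $\chi'_s(G)$. It is the chromatic number of $L(G)^2$, the square of the line graph.

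In 1985 Erdős and Nešetřil [6] conjectured that $\chi'_s(G)\le \frac54\Delta^2$ when $G$ has maximum degree $\Delta$, with a slightly smaller bound for odd $\Delta$. The case $\Delta=3$ was proved by Andersen [1] and by Horák, Qing and Trotter [9].

For $\Delta=4$ the conjectured bound is 20. Horák [8] proved 23, Cranston [4] proved 22, and Huang, Santana and Yu [10] proved 21. The last is the best previously known bound; see the recent account in [2], which studies a relaxation of the problem.

Recent preprints give the bound $1.3332\Delta^2$ for sufficiently large $\Delta$ [13] and the conjectured bound for the clique number of $L(G)^2$ [14]. Neither statement improves the coloring bound for $\Delta=4$.

**Theorem 1.** *Every loopless multigraph $G$ of maximum degree at most $4$ satisfies $\chi'_s(G)\le 20$.*

The bound is sharp. Replace each vertex of a 5-cycle by two nonadjacent vertices and each edge by a copy of $K_{2,2}$. The result is 4-regular, and its 20 edges pairwise see each other.

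The main new ingredient is a theorem on vertex colorings of arbitrary graphs.

**Theorem 2.** *Let $k$ be a positive integer, and let $\Gamma$ be a finite simple graph of maximum degree less than $3k$. Suppose that every clique $K$ of $\Gamma$ satisfies*
$$\sum_{a\in K}\frac{1}{3k-d_\Gamma(a)}\le \frac85 .$$
*Then $\chi(\Gamma)\le 2k$.*

In particular, every graph with maximum degree $\Delta$ and clique number $\omega$ satisfies $\chi\le 2\lceil (8\Delta+5\omega)/24\rceil$. For triangle-free graphs this is Kostochka's bound $2\lceil(\Delta+2)/3\rceil$ (see [12]).

Section 2 proves Theorem 2. Section 3 excludes two small configurations from a minimal counterexample $G$ to Theorem 1. Section 4 deduces that the cliques of $L(G)^2$ are small. Section 5 then applies Theorem 2 with $k=10$.

**Earlier ideas used.** Grouping color classes and minimizing the number of edges inside the groups is Mozhan's method [11]; see also Cranston and Rabern [5]. Lemma 3 is a version of his lemma. We combine it with an exchange argument for largest independent sets, in the spirit of Fajtlowicz [7]. Reducing short cycles by Hall's theorem follows [4, 10], and the auxiliary edge $z_1z_2$ in Lemma 7 comes from [10]. The only result we use without proof is Hall's theorem [3]: a finite family of sets has distinct representatives if, for every $r$, any $r$ of the sets have at least $r$ elements in their union.

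We write $x\sim y$ when the vertices $x$ and $y$ are adjacent, and $N[x]=N(x)\cup\{x\}$. Cycles need not be induced.

## 2. Proof of Theorem 2

Suppose that $\Gamma$ has maximum degree less than $3k$ and is not $2k$-colorable. We find a clique that violates the inequality.

A *partial coloring* $\varphi$ is a sequence $I_1,J_1,\dots,I_k,J_k$ of pairwise disjoint, possibly empty, independent sets. Put $V_j=V_j(\varphi)=I_j\cup J_j$. A *$j$-component* of $\varphi$ is a component of $\Gamma[V_j]$. Call $\varphi$ *optimal* if

- **(O1)** $\sum_j |I_j|$ is as large as possible;
- **(O2)** subject to (O1), $\sum_j|J_j|$ is as large as possible;
- **(O3)** subject to (O1) and (O2), $\sum_j |E(\Gamma[V_j])|$ is as small as possible.

If (O1) and (O2) hold, then every uncolored vertex $v$ has a neighbor in each of the $2k$ sets. Call the index $j$ *tight* for $v$ if $v$ has exactly two neighbors in $V_j$. Every other index accounts for at least three neighbors, so
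$$\text{$v$ has at least $3k-d_\Gamma(v)\ge 1$ tight indices.}\tag{1}$$

**Lemma 3.** *Let $\varphi$ be optimal, let $v$ be uncolored, and let $j$ be tight for $v$. Then the component $C$ of $\Gamma[V_j\cup\{v\}]$ containing $v$ is an odd cycle. For each $w\in V(C)$ there is an optimal partial coloring that agrees with $\varphi$ outside $C$, leaves $w$ uncolored, and colors $C-w$ with the two colors of index $j$.*

*Proof.* Call $w\in V(C)$ *good* if such a coloring exists and $d_C(w)=2$. Then $v$ is good.

Let $w$ be good, and let $x$ be a neighbor of $w$ in $C$. In the coloring for $w$, the two neighbors of $w$ in $C$ have different colors. So we may give $w$ the color of $x$ and uncolor $x$. No color class changes size, so (O1) and (O2) still hold. Hence $d_C(x)\ge2$. The sum in (O3) changes by $2-d_C(x)$, so $d_C(x)=2$ and the new coloring is optimal. Thus $x$ is good.

It follows that every vertex of $C$ is good, and $C$ is a cycle. The ends of the path $C-v$ have different colors in $\varphi$, so $C$ is odd. ∎

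We now move an uncolored vertex around such cycles, recording just one coloring for each vertex reached. A *system* consists of

- a nonempty set $R\subseteq V(\Gamma)$;
- a family of odd cycles $\mathcal C=\mathcal C_1\sqcup\dots\sqcup\mathcal C_k$;
- an optimal partial coloring $\varphi_a$ for each $a\in R$;
- a vertex $w(C,a)\in V(C)$ for each $C\in\mathcal C$ and $a\in R$.

Writing $P(C,a)$ for the path $C-w(C,a)$, we require the following.

- **(S1)** For each $a\in R$, the vertex $a$ is uncolored in $\varphi_a$, and the vertex sets of the paths $P(C,a)$, $C\in\mathcal C$, partition $R\setminus\{a\}$.
- **(S2)** If $C\in \mathcal C_j$ and $a\in R$, then $P(C,a)$ is a $j$-component of $\varphi_a$.
- **(S3)** All the colorings $\varphi_a$ agree outside $R$.

A system exists: take an optimal partial coloring, let $R$ consist of one uncolored vertex, and let $\mathcal C$ be empty. Fix a system with $|R|$ maximum.

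Say that $a\in R$ *points to* $C\in\mathcal C_j$ if the neighbors of $a$ in $V_j(\varphi_a)$ are exactly the two ends of $P(C,a)$.

**Lemma 4.** *If $a\in R$ and $j$ is tight for $a$ in $\varphi_a$, then $a$ points to a cycle of $\mathcal C_j$.*

*Proof.* Let $C$ be the odd cycle given by Lemma 3 for $\varphi_a$, $a$ and $j$. The path $P=C-a$ is a $j$-component of $\varphi_a$. If $P$ meets $R$, then $P=P(D,a)$ for some $D\in\mathcal C_j$ by (S1) and (S2), and $a$ points to $D$.

Suppose that $P$ is disjoint from $R$. For every $a'\in R$, each $j$-component of $\varphi_{a'}$ lies inside $R$ or is disjoint from $R$. By (S3), the components disjoint from $R$ do not depend on $a'$. So $P$ is a $j$-component of every $\varphi_{a'}$.

Add $V(P)$ to $R$ and add $C$ to $\mathcal C_j$. For each old vertex $a'$, keep $\varphi_{a'}$ and put $w(C,a')=a$. For each $b\in V(P)$, let $\varphi_b$ be the coloring with $b$ uncolored that Lemma 3 produces from $\varphi_a$. Put $w(C,b)=b$, and put $w(D,b)=w(D,a)$ for every old cycle $D$.

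The coloring $\varphi_b$ agrees with $\varphi_a$ outside $C$, and its components differ from those of $\varphi_a$ only in that $C-b$ replaces $C-a$. Thus (S1)–(S3) hold for the enlarged system. This contradicts the maximality of $|R|$. ∎

The next lemma is the key step.

**Lemma 5.** *Let $a,b\in R$ be distinct vertices that point to the same cycle $C\in\mathcal C_j$. If $w(C,a)$ and $w(C,b)$ are equal or consecutive on $C$, then $a\sim b$.*

*Proof.* Write $|V(D)|=2m_D+1$ for $D\in\mathcal C$, and let $I_1,J_1,\dots,I_k,J_k$ be the classes of $\varphi_a$. Each path $P(D,a)$ has $m_D$ vertices of each of its two colors, so
$$|I_j|=|I_j\setminus R|+\sum_{D\in\mathcal C_j}m_D .$$

For $D\in\mathcal C_j\setminus\{C\}$, the graph $D-\{w(D,a),w(D,b)\}$ is a union of paths with at least $2m_D-1$ vertices in total. Choose an independent set $X_D$ of size $m_D$ in it.

From $C$, delete $w(C,a)$, $w(C,b)$ and their neighbors on $C$. At most four vertices are deleted, so what remains contains an independent set $X_C$ of size $m_C-1$. Put
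$$X=(I_j\setminus R)\cup\bigcup_{D\in\mathcal C_j}X_D .$$

For every $D\in\mathcal C_j$, the set $X_D$ lies in both $P(D,a)$ and $P(D,b)$. By (S1)–(S3), $X$ is therefore independent in $\Gamma$, has size $|I_j|-1$, and lies in both $V_j(\varphi_a)$ and $V_j(\varphi_b)$.

The only neighbors of $a$ in $V_j(\varphi_a)$ are the ends of $P(C,a)$. The set $X$ meets this path in $X_C$, which avoids its ends. So $a$ has no neighbor in $X$. Also $a\notin X$, since $a$ is uncolored in $\varphi_a$. The same argument in $\varphi_b$ shows that $b\notin X$ and that $b$ has no neighbor in $X$.

Suppose that $a\not\sim b$. Then $X\cup\{a,b\}$ is an independent set of size $|I_j|+1$. Its only vertex that could lie in a set $I_i$ with $i\ne j$ is $b$. In that case $b$ lies on a path $P(D,a)$ with $D\in\mathcal C_i$. Interchange the two colors on this path. This removes $b$ from $I_i$ without changing $|I_i|$.

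Now replace $I_j$ by $X\cup\{a,b\}$, and replace all of $J_1,\dots,J_k$ by the empty set. The resulting partial coloring contradicts (O1). ∎

We finish by counting. Let $t(a)$ be the number of cycles to which $a\in R$ points. By (1) and Lemma 4, $t(a)\ge 3k-d_\Gamma(a)\ge1$. Give $a$ the weight $1/t(a)$, and let $W(C)$ be the total weight of the vertices pointing to $C$. By (S1),
$$\sum_{C\in\mathcal C}W(C)=|R|=1+\sum_{C\in\mathcal C}2m_C .$$
Hence some $C\in\mathcal C$, of length $2m+1$ say, has $W(C)>2m$.

If $m=1$, then by Lemma 5 the vertices pointing to $C$ form a clique. Its weight exceeds $2$.

Let $m\ge2$. For each edge $xy$ of $C$, consider the vertices $a$ that point to $C$ and have $w(C,a)\in\{x,y\}$. By Lemma 5 they form a clique. Each vertex pointing to $C$ lies in exactly two of these $2m+1$ cliques. So one of them has weight at least
$$\frac{2W(C)}{2m+1}>\frac{4m}{2m+1}\ge\frac85 .$$

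Since $1/t(a)\le 1/(3k-d_\Gamma(a))$, in both cases we have a clique that violates the inequality. This proves Theorem 2. ∎

## 3. A minimal counterexample

For the rest of the paper, suppose that Theorem 1 is false. Let $G$ be a counterexample with the fewest vertices and, subject to that, the fewest edges. All edge-colorings below are partial or complete strong edge-colorings from a fixed set of 20 colors. The *list* of an uncolored edge is the set of colors that appear on no edge it sees.

The graph $G$ is simple. Indeed, suppose that $e$ has a parallel edge. Deleting $e$ does not change which other edges see each other, and $e$ sees at most $3+4\cdot4=19$ edges. So a coloring of $G-e$ extends to $G$, a contradiction.

For an edge $e=uv$, put $Y(e)=(N(u)\cup N(v))\setminus\{u,v\}$. Then $|Y(e)|\le6$, and $e$ sees exactly the edges that have an end in $Y(e)$. Define
$$s(e)=24-(\text{number of edges that $e$ sees}).$$
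Counting the edges at the vertices of $Y(e)$ gives
$$s(e)\ge 4\,(6-|Y(e)|)+|E(G[Y(e)])|\ge0. \tag{2}$$
In particular,
$$s(e)\ge1\quad\text{if $e$ lies on a 4-cycle or an end of $e$ lies on a triangle.}\tag{3}$$

We use minimality as follows. Let $U\ne\emptyset$ be a set of vertices, and let $G'$ be obtained from $G-U$ by adding zero or more edges while keeping the maximum degree at most 4. Then $G'$ has a strong edge-coloring. Two edges of $G-U$ that see each other in $G$ also do so in $G'$. So the restriction of this coloring to $E(G-U)$ is a partial coloring of $G$.

**Lemma 6.** *A vertex on a triangle of $G$ lies on no other triangle and on no 4-cycle.*

*Proof.* Let $U=\{u_1,u_2,u_3\}$ span a triangle, and color $G-U$. The uncolored edges are the three triangle edges and at most six edges leaving $U$. Their lists must violate Hall's condition.

Let $T_i$ be the set of colors on the edges at the neighbors of $u_i$ outside $U$. Then $|T_i|\le6$. The list of $u_iu_j$ is the complement of $T_i\cup T_j$, so it has at least 8 colors. At most 9 colors lie in two or more of the sets $T_i$, so the lists of the three triangle edges together contain at least 11 colors. Thus Hall's condition holds for every set of uncolored edges that contains a triangle edge.

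Consider an edge $u_ix$ with $x\notin U$. It sees at most 12 colored edges at the vertices of $N(x)\setminus\{u_i\}$, and at most 3 at the other neighbor $y$ of $u_i$ outside $U$. Its list therefore has at least 5 colors. For Hall's condition to fail, there must be six edges leaving $U$, each seeing exactly 15 colored edges.

Consequently, for every such edge $u_ix$, each $w\in N(x)\setminus\{u_i\}$ is incident with four colored edges and is not adjacent to $y$. In particular, $w$ has no neighbor in $U$.

Any other cycle of length at most 4 that meets $U$ contains a path $u_ixw$ with $x\notin U$. Since $w$ has no neighbor in $U$, this cycle must be $u_ixwy$. But $w\not\sim y$, a contradiction. ∎

**Lemma 7.** *Any two vertices of $G$ have at most two common neighbors.*

*Proof.* Suppose that $v_1,v_2$ have exactly $m\in\{3,4\}$ common neighbors $u_1,\dots,u_m$. Choose the pair so that $m=3$ if possible. Put $U=\{v_1,v_2,u_1,\dots,u_m\}$. By Lemma 6, no vertex of $U$ lies on a triangle, so $G[U]=K_{2,m}$.

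Put $X_i=N(u_i)\setminus U$, so that $|X_i|\le2$. Call the edges $u_ix$ with $x\in X_i$ *spokes*, and call $x$ the *outer end* of $u_ix$. If $m=3$, let $z_j$ be the fourth neighbor of $v_j$, when it exists. The vertices $z_j$ are distinct and lie in no $X_i$.

Form $G'$ from $G-U$ as follows.

- If $z_1$ and $z_2$ exist and are nonadjacent, add the edge $z_1z_2$.
- Suppose that $X_1,\dots,X_m$ are pairwise disjoint sets of size 2. By the degree bound, each is completely joined to at most one other. So, after renumbering, there are nonadjacent vertices $x_1\in X_1$, $x_2\in X_2$ and, if $m=4$, nonadjacent vertices $x_3\in X_3$, $x_4\in X_4$. Add the edge $x_1x_2$ and, if $m=4$, the edge $x_3x_4$.

The graph $G'$ has maximum degree at most 4. Color it and restrict the coloring to $G-U$. Let $T_i$ be the set of colors on the edges of $G-U$ with an end in $X_i$. Then $|T_i|\le6$. Put $T=T_1\cap\dots\cap T_m$.

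A spoke sees at most 16 edges besides those at $v_1$ and $v_2$. So, while the edges at $v_1$ and $v_2$ are uncolored, any valid coloring of some spokes extends greedily to all spokes. No spoke can receive a color from $T$.

**Claim.** *The spokes can be colored so that the set $\Pi$ of their colors satisfies $|\Pi|+|T|\le m+8$.*

Since $|\Pi|\le 2m$, only two cases need an argument.

*Case 1: $|T|=6$.* Each $T_i$ equals $T$, and each $X_i$ consists of two vertices with three edges each in $G-U$. So the sets $X_i$ are pairwise disjoint, and the edge $x_1x_2$ was added.

The six edges of $G-U$ at $x_1$ or $x_2$ pairwise see each other in $G'$, so they carry all the colors of $T$. Hence the color $\gamma$ of $x_1x_2$ is not in $T$. Every colored edge seen by $u_1x_1$ or $u_2x_2$ either has its color in $T$ or sees $x_1x_2$ in $G'$. These two spokes do not see each other, so we may color both with $\gamma$.

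If $m=4$, likewise give $u_3x_3$ and $u_4x_4$ the color $\gamma'$ of $x_3x_4$. This is valid even if $\gamma'=\gamma$, since then no edge joins $\{x_1,x_2\}$ to $\{x_3,x_4\}$. Color the other spokes greedily. We obtain $|\Pi|\le5$ if $m=3$, and $|\Pi|\le6$ if $m=4$, as required.

*Case 2: $m=4$ and $|T|=5$.* If $X_i\cap X_j\neq\emptyset$ for some $i\ne j$, then $u_i$ and $u_j$ have at least three common neighbors, and hence four by the choice of $m$. Then $X_i=X_j$ and $|T_i|\le4$, a contradiction. So the sets $X_i$ are pairwise disjoint. Thus spokes at different vertices $u_i$ see each other exactly when their outer ends are adjacent.

Color the spokes. Assuming that the claim fails, there are eight spokes and they have eight different colors. For a spoke $f$, let $A(f)$ be the set of colors, other than its own, with which $f$ could be recolored. Since $f$ sees eight uncolored edges,
$$|A(f)|\ge 19-(16-s(f))=3+s(f).$$

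No $A(f)$ meets $\Pi$, since otherwise recoloring $f$ would reduce $|\Pi|$. So every $A(f)$ lies among the seven colors outside $\Pi\cup T$. For each of these colors $\gamma$, let $Q_\gamma=\{f:\gamma\in A(f)\}$. The spokes in $Q_\gamma$ pairwise see each other, since otherwise we could recolor two of them with $\gamma$.

We check that $|Q_\gamma|\le3+s(f)$ for every $f=u_ix\in Q_\gamma$. Let $Z$ be the set of outer ends of those members of $Q_\gamma$ that are not at $u_i$. Then $Z\subseteq N(x)\setminus\{u_i\}$, so $|Z|\le3$.

- If the other spoke $u_iy$ is in $Q_\gamma$, then $y$ is adjacent to all of $Z$. By (2), $s(f)\ge|Z|=|Q_\gamma|-2$.
- Otherwise $|Q_\gamma|=|Z|+1\le4$. If $|Z|=3$, then two vertices of $Z$ lie in different sets $X_j$. They are adjacent, so $s(f)\ge1$ by (2).

Thus $|Q_\gamma|\le|A(f)|$ whenever $f\in Q_\gamma$. It follows that
$$8=\sum_\gamma\ \sum_{f\in Q_\gamma}\frac1{|A(f)|}\le7 .$$
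This contradiction proves the claim.

Color the spokes as in the claim. We complete the coloring of $G$.

Suppose that $m=4$. The list of $u_iv_j$ is the complement of $\Pi\cup T_i$, so it has at least 6 colors. Any seven of the eight uncolored edges cover all the vertices $u_i$. Their lists together contain $20-|\Pi\cup T|\ge8$ colors. Hall's theorem now colors $G$.

Suppose that $m=3$. Each edge $v_jz_j$ sees at most $6+12$ edges outside $G[U]$, so we may color these edges greedily. Let $\Sigma$ be the set of their colors, so that $|\Sigma|\le2$. Let $S_j$ be the set of colors on the edges of $G-U$ at $z_j$, with $S_j=\emptyset$ if $z_j$ does not exist. Then $|S_j|\le3$. Also $|S_1\cap S_2|\le1$, because $z_1z_2$ is an edge of $G'$ whenever both vertices exist.

The list of $u_iv_j$ contains the complement of $\Pi\cup\Sigma\cup T_i\cup S_j$. Hence:

- each list has at least $20-6-2-6-3=3$ colors;
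- the two lists at any $u_i$ together have at least $20-6-2-6-1=5$ colors;
- all six lists together have at least $20-(|\Pi|+|T|)-2-1\ge6$ colors.

Any four of the six uncolored edges include both edges at some $u_i$. So Hall's theorem again colors $G$, a contradiction. ∎

## 4. Edges that pairwise see each other

In this section we use only that $G$ is simple, has maximum degree at most 4, and satisfies Lemmas 6 and 7. We often apply Lemma 6 in the following form: *a vertex on a 4-cycle has an independent neighborhood.*

Let $K$ be a set of edges that pairwise see each other. Fix a vertex $u$, with neighbors $v_1,v_2,\dots$. An edge of $K$ not incident with $u$ is *near* if it has an end in $N(u)$, and *far* otherwise.

By Lemma 7, two vertices $v_i,v_j$ have at most one common neighbor outside $N[u]$. If it exists, call it $z_{ij}$. By Lemma 7 again, $z_{ij}$ has no third neighbor in $N(u)$. Note that $uv_iz_{ij}v_j$ is a 4-cycle.

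Put $A_i=\{a\notin N[u]: v_ia\in K\}$ and $k_i=|A_i|\le3$, with $A_i=\emptyset$ if $v_i$ does not exist. We record three facts.

- **(F1)** If $v_i,v_j$ are distinct and nonadjacent, then every vertex of $A_i\setminus\{z_{ij}\}$ is adjacent to every vertex of $A_j\setminus\{z_{ij}\}$. This is the only way the corresponding edges can see each other.
- **(F2)** If both sets in (F1) are nonempty, then their sizes sum to at most 3. Otherwise these sets, together with $v_i$ or $v_j$, contain a $K_{2,3}$, contrary to Lemma 7.
- **(F3)** If $N(u)$ is independent, then $K$ contains at most one edge of the form $v_jz_{1j}$ with $j\neq1$. Given two, (F1) yields $z_{1j}\sim z_{1l}$, so $v_1$ lies on both a triangle and a 4-cycle.

**Lemma 8.** *There are at most five near edges.*

*Proof.* First suppose that $u$ lies on a triangle, say $uv_1v_2$. By Lemma 6, $v_1v_2$ is the only edge inside $N(u)$, no $z_{ij}$ exists, and neither $v_1$ nor $v_2$ lies on a 4-cycle. It suffices to show that $\sum k_i\le4$, so suppose that $\sum k_i\ge5$.

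Since $k_1,k_2\le2$, the set $A_3\cup A_4$ is nonempty. By (F1) it is completely joined to $A_1\cup A_2$. As $v_1,v_2$ lie on no 4-cycle, this forces $k_1,k_2\le1$. Also $k_3+k_4\le3$ by (F2). Thus $k_1=k_2=1$ and $k_3+k_4=3$.

By (F2) and symmetry, we may write $A_1=\{a\}$, $A_3=\{c,c'\}$ and $A_4=\{d\}$. Then $c$ lies on the triangle $acd$ and the 4-cycle $v_3cac'$, a contradiction.

Now let $N(u)$ be independent. Number its vertices so that $k_1\ge k_2\ge k_3\ge k_4$, and suppose that $\sum k_i\ge6$.

*Case 1: $k_1=3$.* By (F3), at least two near edges have the form $v_jb$ with $j\ne1$ and $b\ne z_{1j}$. For any such edge, (F2) shows that $z_{1j}\in A_1$ and that there is no second such edge at $v_j$.

So there are two such edges $v_jb$ and $v_lc$ with $j\ne l$, and $A_1=\{z_{1j},z_{1l},a\}$ for some $a$. By (F1), $b$ is adjacent to $z_{1l}$ and $a$, and $c$ is adjacent to $z_{1j}$ and $a$. Since $z_{1l}$ and $z_{1j}$ lie on no triangle, $b\not\sim v_l$ and $c\not\sim v_j$. So $b\sim c$ by (F1). Now $b$ lies on the triangle $abc$ and the 4-cycle $v_1abz_{1l}$, a contradiction.

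*Case 2: $k_1=2$.* Then $k_2=2$ and $k_3+k_4\ge2$. Call a near edge $v_jc$ with $j\in\{3,4\}$ *extra*. There are at least two extra edges.

By (F2), $z=z_{12}$ exists and lies in $A_1\cup A_2$. By symmetry, let $A_1=\{z,a\}$. Every extra edge $v_jc$ has $c\ne z$ and sees $v_1z$, so
$$c\sim v_1\quad\text{or}\quad c\sim z.\tag{4}$$

*Case 2a: $A_2=\{z,b\}$.* By (F1), $a\sim b$. Let $v_jc$ be extra. As in (4), $c\sim v_2$ or $c\sim z$. Since $c\neq z$, the vertex $c$ is not adjacent to both $v_1$ and $v_2$. So $c\sim z$, and therefore $c$ is adjacent to neither $v_1$ nor $v_2$.

Since $v_jc$ sees $v_1a$, the vertex $a$ is adjacent to $v_j$ or $c$. Thus $a$ lies on a 4-cycle, namely $uv_1av_j$ or $v_1zca$. The same reasoning applies to $b$. In particular, $a$ and $b$ have no common neighbor. So each extra edge $v_jc$ is of one of two kinds:
$$\text{(i) } c\sim a \text{ and } v_j\sim b;\qquad\qquad \text{(ii) } c\sim b\text{ and }v_j\sim a .$$

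There is at most one edge of kind (i). Indeed, by Lemma 7, $z$ and $a$ have at most one common neighbor besides $v_1$, and $u$ and $b$ have at most one besides $v_2$. Similarly there is at most one edge of kind (ii).

Hence there are edges $v_jc$ of kind (i) and $v_lc'$ of kind (ii). They are disjoint, since $a$ and $b$ have no common neighbor. The neighborhoods of $a$, $b$, $z$ and $u$ are independent, so $c\not\sim v_l$, $c'\not\sim v_j$, $c\not\sim c'$ and $v_j\not\sim v_l$. The two edges do not see each other, a contradiction.

*Case 2b: $A_2=\{b,b'\}$ with $z\notin A_2$.* By (F1), $v_2bab'$ is a 4-cycle. Let $v_jc$ be extra, and suppose that $c\not\sim v_1$. Then $c\ne a$. By (4), $c\sim z$, and so $c\not\sim v_2$.

Since $v_jc$ sees $v_1a$, $v_2b$ and $v_2b'$, each of $a,b,b'$ is adjacent to $v_j$ or $c$. One of $v_j,c$ is adjacent to $a$, and hence to neither $b$ nor $b'$. The other is then a third common neighbor of $b$ and $b'$, besides $v_2$ and $a$. This contradicts Lemma 7.

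So every extra edge has the form $v_jz_{1j}$, contrary to (F3). ∎

Now let $p$ be the number of edges of $K$ at $u$, and assume that $p\ge2$. Renumber so that these edges are $uv_1,\dots,uv_p$. Both ends of a far edge lie outside $N[u]$, and each of $v_1,\dots,v_p$ is adjacent to one of them. This gives the following descriptions.

- **(D1)** If $p\ge3$, then every far edge has the form $z_{ij}a$ with $a\sim v_l$, where $\{i,j,l\}=\{1,2,3\}$. If $p=4$, then also $a\sim v_4$.
- **(D2)** If $p=2$, put $X=N(v_1)\setminus(N[u]\cup\{z_{12}\})$ and $X'=N(v_2)\setminus(N[u]\cup\{z_{12}\})$. These sets are disjoint. Let $B$ be the bipartite graph consisting of all edges of $G$ between $X$ and $X'$. Then every far edge is incident with $z_{12}$ or lies in $B$.

**Lemma 9.** *If $p\ge2$, then there are at most $5-p$ far edges.*

*Proof.* First let $p\ge3$. Consider far edges $z_{12}a$ and $z_{13}b$, with $a\sim v_3$ and $b\sim v_2$. The vertices $v_1,v_2,v_3$ lie on 4-cycles, so $z_{12}\not\sim z_{13}$, $z_{12}\not\sim b$ and $z_{13}\not\sim a$. The two edges are therefore disjoint. As they see each other,
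$$a\sim b,\quad\text{and $a$ lies on the 4-cycle } az_{12}v_2b.\tag{5}$$
The same holds for any permutation of the indices $1,2,3$.

Suppose that $p=3$ and that there are three far edges. Each $z_{ij}$ is incident with at most two of them. If they use three different vertices $z_{ij}$, then by (5) their other ends form a triangle that meets a 4-cycle. Otherwise, by symmetry, they are $z_{12}a$, $z_{12}a'$ and $z_{13}b$. Then $a$ and $a'$ have the three common neighbors $z_{12},v_3,b$. Both outcomes are impossible.

Suppose that $p=4$ and that there are two far edges. If they are $z_{12}a$ and $z_{12}a'$, then $v_3$ and $v_4$ have the three common neighbors $u,a,a'$. If they are $z_{12}a$ and $z_{13}b$, then by (5) the triangle $abv_4$ meets a 4-cycle. By symmetry these are the only cases.

Finally, let $p=2$, and suppose that there are at least four far edges. By Lemma 7, $B$ has maximum degree at most 2 and contains no 4-cycle.

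Suppose that $z_{12}$ does not exist. Then $B$ has at least four edges, and $|X|,|X'|\le3$. So each side contains a vertex of degree 2 in $B$. Thus $v_1$ and $v_2$ lie on 4-cycles, and $X$ and $X'$ are independent. Hence $B$ is an induced subgraph of $G$, and it is a 6-cycle or a disjoint union of paths. No four of its edges pairwise see each other, a contradiction.

So $z=z_{12}$ exists. Then $|X|,|X'|\le2$, and the sets $X\cup\{z\}$ and $X'\cup\{z\}$ are independent. The graph $B$ has at most three edges, and at most two far edges are incident with $z$. So there is a far edge at $z$, and there are at least two far edges in $B$.

Every far edge $zc$ has the following properties.

- The vertex $c$ lies outside $X\cup X'$ and is adjacent to an end of every far edge in $B$.
- Consequently, $c$ lies on a 4-cycle through $z$ and one of $v_1,v_2$.
- By Lemma 7, $c$ has at most one neighbor in $X$ and at most one in $X'$.

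If $B$ contains three far edges, then they form a path. The first and third properties force $c$ to be adjacent to both ends of its middle edge. So $c$ lies on a triangle, a contradiction.

Hence $B$ contains exactly two far edges, and there are two far edges $zc$ and $zc'$. No vertex of $X\cup X'$ is adjacent to both $c$ and $c'$, since it would have three common neighbors with $z$. So each far edge in $B$ has one end adjacent to $c$ and the other adjacent to $c'$.

By the third property, these two edges are disjoint. We may write them as $ab$ and $a'b'$, where $X=\{a,a'\}$, $X'=\{b,b'\}$, $a,b'\in N(c)$ and $a',b\in N(c')$. The sets $X$, $X'$, $N(c)$ and $N(c')$ are all independent. So $ab$ and $a'b'$ do not see each other, a contradiction. ∎

**Proposition 10.** *If the edges of $K$ pairwise see each other, then $|K|\le10$, and at most seven edges $e\in K$ have $s(e)=0$.*

*Proof.* If $K$ is a matching and $e\in K$, then the other edges of $K$ use distinct vertices of $Y(e)$. So $|K|\le7$. Otherwise choose $u$ with $p\ge2$. Lemmas 8 and 9 give $|K|\le p+5+(5-p)=10$.

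For the second assertion, replace $K$ by its subset of edges with $s(e)=0$. By (3), no edge of $K$ lies on a 4-cycle or has an end on a triangle. We may again choose $u$ with $p\ge2$. Then $N(u)$ is independent.

No $z_{ij}$ belongs to $A_i$, so by (F1) the sets $A_i$ are pairwise completely joined. Three nonempty sets $A_i$ would put an end of an edge of $K$ on a triangle. Two nonempty sets, one of size at least 2, would put an edge of $K$ on a 4-cycle. So there are at most three near edges.

No $z_{ij}$ with $i,j\le p$ exists. If $p\ge3$, then there are no far edges by (D1), and $|K|\le4+3=7$.

If $p=2$, then all far edges lie in $B$ by (D2). The sets $X$ and $X'$ are independent, since $v_1$ and $v_2$ lie on no triangle. No other edge of $B$ shares an end with a far edge, since that would put the far edge on a 4-cycle through $v_1$ or $v_2$. So two far edges cannot see each other, and $|K|\le2+3+1=6$. ∎

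## 5. Proof of Theorem 1

Let $G$ be the minimal counterexample of Section 3. Put $\Gamma=L(G)^2$ and $k=10$. Every vertex $e$ of $\Gamma$ has degree $24-s(e)<3k$, and $3k-d_\Gamma(e)=6+s(e)$. By Proposition 10, every clique $K$ of $\Gamma$ satisfies
$$\sum_{e\in K}\frac1{6+s(e)}\le\frac76+\frac37=\frac{67}{42}<\frac85 .$$
Theorem 2 gives $\chi'_s(G)=\chi(\Gamma)\le20$, a contradiction. ∎
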